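# Overflow probabilities in arbitrary Jackson networks: a cut formula and sharp asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p_n(x)$ be the probability that the population of a stable Jackson network, started at $x$, reaches $n$ before the network empties. We find the exponential rate of $p_n(x)$ in closed form for every network and every initial state. For service rates outside finitely many hyperplanes, we show that $p_n(x)$ equals a finite sum $\sum_A c_A\rho_A^n\Phi_A(x)$ up to a relative error $O(e^{-c(n-|x|)})$, uniformly over the state space. Such approximations were known for tandem networks and for two parallel queues. We also find the decay rate of the stationary population in generalized Jackson networks with any number of stations.

## 1. Results

### The model

Let $V=\{1,\dots,d\}$ be the stations, let node $0$ be the outside, and put $\bar V=V\cup\{0\}$. The routing matrix $P=(p_{ij})$ is irreducible and stochastic on $\bar V$, with zero diagonal. The arrival rate $\mu_0$ and the service rates $\mu_1,\dots,\mu_d$ are positive, and are normalized to have sum $1$.

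At each step of the queue-length chain $X$ on $\mathbb Z_+^d$, a pair $(i,j)$ is drawn with probability $\mu_ip_{ij}$. A customer then moves from $i$ to $j$, unless $i$ is an empty station. Write $Q$ for the transition operator.

Let $\nu P=\nu$ with $\nu_0=\mu_0$, and put $\rho_i=\nu_i/\mu_i$. We assume stability: $\rho=\max_{i\in V}\rho_i<1$. With $|x|=\sum_{i\in V}x_i$ and $\tau_k=\inf\{t\ge0:|X_t|=k\}$, define
$$p_n(x)=\mathbb P_x(\tau_n<\tau_0).$$

### Previous work

The problem goes back to Parekh and Walrand [15].

- **Fixed initial state.** Glasserman and Kou [8] proved $n^{-1}\log p_n\to\log\rho$. The polynomial order of the correction is also known [2, 3]. McDonald [12] and Foley and McDonald [7] obtain exact asymptotics of stationary probabilities and mean hitting times, under conditions checked model by model.
- **Initial states of order $n$.** Sample-path large deviation principles [1, 10] lead to a variational problem for the rate. Approximations with exponentially small relative error are due to Sezer for tandem networks [18, 19], outside an exceptional set of initial states, and to Ünlü and Sezer for two parallel queues [20].
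- **Non-exponential times.** The decay rate of the total population is known for tandem networks [4] and for two stations with phase-type distributions. Miyazawa [14] gives bounds in higher dimensions. Puhalskii [16] proved a stationary large deviation principle with a variational rate function. In [17] he studies that function for two and three stations and makes conjectures for the general case.

### Cuts

For nonempty $S\subset V$, let $u_S(j)$ be the probability that the routing chain started at $j$ visits $S$ before $0$. Thus $u_S=1$ on $S$ and $u_S(0)=0$. For $i\in V$ put
$$\chi_S(i)=u_S(i)-(Pu_S)(i).$$
This vanishes off $S$. For $i\in S$ it is the probability that a customer just served at $i$ leaves the network without returning to $S$. Define
$$\rho_S=\frac{\sum_i\nu_i\chi_S(i)}{\sum_i\mu_i\chi_S(i)},\qquad h_S(x)=\prod_{j\in V}\Big(1+(\rho_S^{-1}-1)u_S(j)\Big)^{x_j}.$$

These quantities do not change if $S$ is replaced by $\bar S=\{j:u_S(j)=1\}$. A **cut** is a nonempty set $A\subset V$ with $A=\bar A$.

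Let $\partial S$ be the set of $i\in S$ with $p_{ij}>0$ for some $j\in\bar V\setminus S$. For a cut $A$, the set $\partial A$ is the support of $\chi_A$, so $\rho_A$ is a weighted mean of the $\rho_i$, $i\in\partial A$. Put
$$F_n(x)=\max_{A\text{ a cut}}\rho_A^nh_A(x).$$

Throughout, $c$ and $C$ are positive constants. They depend only on the network and on parameters explicitly fixed, never on $n$ or $x$.

**Theorem 1.** For every stable Jackson network, every $\varepsilon\in(0,1)$ and all $0<|x|<n$,
$$cF_n(x)\le p_n(x)\le C_\varepsilon F_n(x)^{1-\varepsilon}.$$
In particular, along any sequence with $0<|x|<n$ and $x/n\to\xi$,
$$\frac1n\log p_n(x)\to\max_A\Big[\log\rho_A+\sum_j\xi_j\log\big(1+(\rho_A^{-1}-1)u_A(j)\big)\Big].$$

For sharp asymptotics we assume
$$\rho_A\ne\rho_B\quad\text{for all cuts }A\subsetneq B.\tag{N}$$
For fixed routing and arrival rate, the $1/\rho_A$ are distinct linear forms in the service rates, because the vectors $u_A$ are pairwise non-proportional. So (N) excludes only finitely many hyperplanes. For tandem networks it is the condition $\mu_i\ne\mu_j$ under which the formula of [19] is derived.

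Call a cut $A$ **essential** if $\rho_B<\rho_A$ for every cut $B\supsetneq A$. Choose a station $b$ with $\rho_b=\rho$ and put $A_*=\overline{\{b\}}$, so that $\partial A_*=\{b\}$.

Under (N), $A_*$ is the only cut with $\rho_A=\rho$. Indeed, if $A$ and $B$ both have this property, so does $\overline{A\cup B}$, whose boundary lies in $\partial A\cup\partial B$. We abbreviate the subscript $A_*$ to $*$.

**Theorem 2 (main result).** Assume (N). There are constants $c_A\ge1$ and functions $\Phi_A$, independent of $n$, such that for all $0<|x|<n$,
$$\boxed{\;p_n(x)=\big(1+O(e^{-c(n-|x|)})\big)\sum_{A\text{ essential}}c_A\,\rho_A^n\,\Phi_A(x).\;}$$
They have the following properties for $x\neq0$.

(a) If $A\ne A_*$, then $h_A\le\Phi_A\le h_A\big(1+C\exp(-c\min_{i\in\partial A}x_i)\big)$.

(b) We have
$$\Phi_*(x)=h_*(x)-1+\mathbb E_x\sum_{t<\tau_0}(Qh_*-h_*)(X_t).$$
Moreover, $|\Phi_*-h_*|\le Ce^{-cx_b}h_*+C|x|$ and $\Phi_*\asymp h_*+|x|$.

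(c) Suppose all external arrivals enter $A$. Let $(\eta_j)_{j\in V\setminus A}$ solve
$$\mu_j\eta_j=\sum_{i\in A}\mu_ip_{ij}+\sum_{k\in V\setminus A}\mu_k\eta_kp_{kj}.$$
Then
$$c_A=\prod_{j\in V\setminus A}\frac{1-\eta_j\big(\rho_A+(1-\rho_A)u_A(j)\big)}{1-\eta_j}.$$

Three consequences are immediate.

- Uniformly in $n$ and $x$, we have $p_n(x)\asymp F_n(x)+|x|\rho^n$.
- For fixed $x$, we have $p_n(x)=c_*\Phi_*(x)\rho^n(1+O(e^{-cn}))$.
- If $x/n$ stays in a compact subset of the open simplex, then $p_n(x)=(1+O(e^{-cn}))\sum_Ac_A\rho_A^nh_A(x)$.

For a tandem network the cuts are the sets $\{1,\dots,k\}$. Part (c) then gives the coefficients $\prod_{l>k}(\mu_l-\mu_0)/(\mu_l-\mu_k)$ found in [19]. For a general cut, Section 4 identifies $c_A$ as a stationary expectation, and we do not claim a closed form. When (N) fails, Theorem 1 still applies, but we do not determine the prefactors.

Theorem 3, in Section 8, shows that the same cuts govern networks with non-exponential times.

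Exponentials of the type $h_{\{i\}}$ appear in [12, 11], and related ones in the subsolutions of [6]. Saturating stations and twisting the resulting chain are ideas used in [12, 7, 18]. Lemma 2 below generalizes the weighted sums of exponentials in [19]. The main new ingredient is Lemma 1, which identifies the cuts as the only exponentials that matter.

## 2. Two lemmas on exponential functions

Write $x_0=m=n-|x|$, $\mathbf x=(m,x)$ and $p(\mathbf x)=p_n(x)$. Node $0$ now holds the free buffer space, and the chain conserves $n$.

For $z\in(0,1]^{\bar V}$ put
$$z^{\mathbf x}=\prod_{i\in\bar V}z(i)^{x_i},\qquad w_i(z)=z(i)-(Pz)(i),\qquad H(z)=\sum_{i,j\in\bar V}\mu_ip_{ij}\Big(\frac{z(j)}{z(i)}-1\Big).$$
Conditioning on one step gives
$$Qz^{\mathbf x}=z^{\mathbf x}\Big(1+H(z)+\sum_{i\in V:\,x_i=0}\mu_i\frac{w_i(z)}{z(i)}\Big).\tag{1}$$
Since $H=-\sum_{\bar V}\mu_iw_i/z(i)$ and $\sum_{\bar V}\nu_iw_i=0$, we also have
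$$H(z)=\sum_{i\in V}w_i(z)\Big(\frac{\nu_i}{z(0)}-\frac{\mu_i}{z(i)}\Big).\tag{2}$$

Say that $z$ is *harmonic at* $i$ if $w_i(z)=0$. Let $\mathcal E$ be the set of $z\in(0,1]^{\bar V}$ with $w_i(z)\ge0$ for all $i\in V$. By the minimum principle, $z\ge z(0)$ for $z\in\mathcal E$. By Jensen's inequality and Cauchy–Schwarz, $\mathcal E$ is closed under coordinatewise powers $z^s$, $0<s<1$, and under geometric means.

By (2), for $0<r<1$ the vector $r+(1-r)u_S\in\mathcal E$ has $H=0$ exactly when $r=\rho_S$. Put
$$z_S=\rho_S+(1-\rho_S)u_S,\qquad f_A(\mathbf x)=z_A^{\mathbf x}=\rho_A^nh_A(x),\qquad F=\max_Af_A.$$
For real $\mathbf x\ge0$,
$$\max(\rho^n,\rho_V^m)\le F(\mathbf x)\le\rho^m.\tag{3}$$

Call $z$ **negligible** if, for some $\varepsilon>0$, $z^{\mathbf x}\le F(\mathbf x)^{1+\varepsilon}$ for all real $\mathbf x\ge0$. By (3), constant vectors smaller than $\rho$ are negligible.

Under (N), $z_A$ is negligible when $A$ is not essential. To see this, take $B\supsetneq A$ with $\rho_B>\rho_A$. The identity $1-z_A=(1-\rho_A)(1-u_A)$ shows that $z_A^s\le z_B$ for some $s<1$. In particular, only essential cuts attain $F$ when $m>0$.

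**Lemma 1.** Let $\mathcal K$ be the set of nonconstant $z\in\mathcal E$ with $H(z)\ge0$. Every $z\in\mathcal K$ satisfies $z^{\mathbf x}\le F(\mathbf x)$ for $\mathbf x\ge0$. Every $z\in\mathcal K$ other than the vectors $z_A$ is negligible.

*Proof.* We first show that if $z\in\mathcal K$ is not one of the $z_A$, then
$$z^s\le\sqrt{z_+z_-}\quad\text{for some }s\in(0,1)\text{ and }z_\pm\in\mathcal K.\tag{4}$$
If $H(z)>0$, take $z_\pm=z^s$ with $s$ near $1$. If $\max z<1$, take $z_\pm=z/\max z$.

In the remaining case, $H(z)=0$ and $B=\{z=1\}$ is a nonempty subset of $V$. Let $J=\{j\in V\setminus B:w_j(z)>0\}$. If $J$ were empty, then $z=z(0)+(1-z(0))u_B$, and hence $z=z_B$. So $J\neq\emptyset$.

Put $D=\{0\}\cup J\cup B$. For $v\in\mathbb R^{\{0\}\cup J}$, let $z_v$ equal $z(j)e^{v_j}$ on $\{0\}\cup J$, equal $1$ on $B$, and be harmonic off $D$. For small $v$, it is a nonconstant element of $\mathcal E$. Each of its coordinates is a nonnegative combination of exponentials, and so is log-convex in $v$. Also
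$$H(z_v)=\sum_{i,j\in D}\mu_ip^D_{ij}\Big(\frac{z_v(j)}{z_v(i)}-1\Big),$$
where $p^D$ is the transition matrix of the routing chain watched on $D$. This matrix is irreducible and the values on $B$ are fixed, so $H(z_v)$ is strictly convex in $v$.

There are at least two variables. We can therefore choose a small $v\ne0$ orthogonal to the gradient at $0$. Then $H(z_{\pm v})>0$ and $z\le\sqrt{z_vz_{-v}}$. Taking $z_\pm=z_{\pm v}^s$ with $s$ near $1$ proves (4).

By (2), each $z\in\mathcal K$ has $z(0)\le\rho\max z$. Hence $\mathcal K$ is closed in $(0,1]^{\bar V}$. If all coordinates of $\mathbf x$ are positive, $z^{\mathbf x}$ therefore attains its maximum on $\mathcal K$, and this maximum is less than $1$. A maximizer cannot satisfy (4), so it is one of the $z_A$. The first assertion follows, by continuity for all $\mathbf x\ge0$. Combining it with (4) gives the second. ∎

For $S\subset V$, let $Q_S$ be the kernel of the **$S$-saturated** chain. In it, the stations of $S$ serve even when empty, and their coordinates may become negative. Formula (1) holds for $Q_S$ with the sum restricted to $i\notin S$.

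**Lemma 2.** Let $z\in\mathcal E$ and $S\subset V$, possibly empty. Consider the compact sets
$$\mathcal D=\{y\in\mathcal E:y\le z,\ y=z\text{ on }S\cup\{0\}\},\qquad\mathcal D^+=\{y\in\mathcal D:H(y)\ge0\}.$$
Let $\mathcal N$ be a relatively open subset of $\mathcal D$ containing $\mathcal D^+$. Then some finite positive combination $W$ of functions $y^{\mathbf x}$, $y\in\mathcal D$, satisfies
$$z^{\mathbf x}\le W\le Cz^{\mathbf x},\qquad Q_SW\le(1-c)W+C\sup_{y\in\mathcal N}y^{\mathbf x}.$$
An empty supremum is $0$.

*Proof.* Choose $\gamma\in(0,1/3)$ with $H\le-3\gamma$ on $\mathcal D\setminus\mathcal N$. For $y\in\mathcal D$ and $i\in V\setminus S$, let $y^{(i)}$ be $y$ with its $i$th coordinate lowered to $(Py)(i)$. Then $y^{(i)}\in\mathcal D$, and $y^{\mathbf x}1_{\{x_i=0\}}\le(y^{(i)})^{\mathbf x}$.

Call $y^{(i)}$ a child of $y$ if $w_i(y)/y(i)>\gamma$. Passing to a child lowers the coordinate sum by at least $\gamma z(0)$. The tree of descendants of $z$ is therefore finite. For $y\notin\mathcal N$, (1) gives
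$$Q_Sy^{\mathbf x}\le(1-2\gamma)y^{\mathbf x}+\sum_{y'\text{ a child of }y}(y')^{\mathbf x}.$$
For $y\in\mathcal N$ we use $Q_Sy^{\mathbf x}\le Cy^{\mathbf x}$.

Let $W=\sum_y\gamma^{-\mathrm{depth}(y)}y^{\mathbf x}$, summed over the tree. In the resulting bound for $Q_SW$, the child terms total at most $\gamma W$. This proves the lemma with $c=\gamma$. ∎

To choose $\mathcal N$ we use a simple observation: given $y$ and $s\in(0,1)$, every $y'\in(0,1]^{\bar V}$ close enough to $y$ satisfies $y'\le y^s$.

We also use the standard geometric drift theorem [13, Section 15.2] in the following form.

**(D)** Let $Y$ be an irreducible chain on a countable set. Suppose $U\ge1$ has finite sublevel sets and $\mathbb E_yU(Y_1)\le(1-c)U(y)+C\sqrt{U(y)}$. If $\sigma$ is the first positive time at which $Y$ visits a given state, then
$$\mathbb E_y\sum_{t\le\sigma}e^{c't}U(Y_t)\le C'U(y).$$

## 3. Proof of Theorem 1

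**Lower bound.** By (1), $f_A$ is subharmonic, and $f_A\le1$ when $m\ge0$. Optional stopping gives $p\ge\rho_A^n(h_A-1)$.

If $h_A(x)>1$, then $h_A(x)\ge1+c$, so $p\ge cf_A$. If $h_A(x)=1$, condition on the first step being an arrival at a station $j$ with $p_{0j}u_A(j)>0$. This again gives $p\ge cf_A$.

**The emptying time.** Fix $r\in(\rho,1)$. Apply Lemma 2 with $S=\emptyset$ and $z=(r,1,\dots,1)$. Elements of $\mathcal K$ have zeroth coordinate at most $\rho$, so $\mathcal D^+$ consists of the constant $r$.

Take $\mathcal N=\{y\in\mathcal D:y<\sqrt r\}$. Then $U=W/r^n\asymp r^{-|x|}$ satisfies the hypothesis of (D). Hence $\mathbb P_x(\tau_0>t)\le Ce^{-ct}r^{-|x|}$, and so
$$\mathbb E_x\tau_0\le C|x|.\tag{5}$$

**Upper bound.** Fix $s\in(0,1)$ and apply Lemma 2 to $z_A^s$ with $S=\emptyset$. Each element of $\mathcal D^+$ either lies in $\mathcal K$ or is the constant $\rho_A^s$. By Lemma 1, we can choose $\mathcal N$ so that $y^{\mathbf x}\le F^{\sqrt s}+\rho^{s^2n}$ for $y\in\mathcal N$ and $\mathbf x\ge0$. Summing over $A$ gives a function $W\asymp F^s$ with
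$$QW\le(1-c)W+CF^{\sqrt s}+C\rho^{s^2n}.$$

For a small constant $a\in(0,1)$, it follows that $QW\le W+C\rho^{s^2n}$ on $\{F\le a\}$. Since $F=1$ when $m=0$, the chain must leave this set in order to overflow. Stop it when it leaves the set or empties. By (5) and (3),
$$p\le CF^s+Cn\rho^{s^2n}\le CF^{s^3}.$$
Since $s<1$ is arbitrary, Theorem 1 follows. ∎

In view of (3), we have for every $\varepsilon>0$
$$p\le C_\varepsilon e^{\varepsilon m}F.\tag{6}$$

For $S\neq\emptyset$, let $q_S(\mathbf x)$ be the probability that $m$ ever reaches $0$ in the $S$-saturated chain. It depends only on $m$ and $(x_j)_{j\in V\setminus S}$.

**Lemma 3.** If $x_i\ge T$ for all $i\in\partial S$, then $|p-q_S|\le Ce^{-cT}$.

*Proof.* Apply Lemma 2 to $S$ and $z=(r,1,\dots,1)$, with $\rho<r<1$. Now $\mathcal D^+$ is empty, so $Q_S^tr^m\le Ce^{-ct}r^m$. Summing over $t$ gives $q_S\le Cr^m$. By (3) and (6), also $p\le Cr^m$.

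Drive the two chains by the same pairs $(i,j)$. During the first $T$ steps, no service in $\partial S$ is suppressed. Services in $S\setminus\partial S$ only move customers within $S$. So the chains have the same $m$ and the same coordinates outside $S$ up to time $T$, and $\tau_0\ge T$. The Markov property at time $T$ gives $|p-q_S|\le CQ_S^Tr^m\le Ce^{-cT}$. ∎

*Remark.* Take $S=\{i\}$, where $i$ is a longest queue. When $m/n$ is small, Lemma 3 and $p\ge c\rho_V^m$ give $p=q_{\{i\}}(1+O(e^{-cn}))$. This is Sezer's approximation, now for an arbitrary network. It complements Theorem 2 near the exit boundary.

## 4. The constants $c_A$

**Lemma 4.** For each essential cut $A$ there is $c_A\in[1,\infty)$ such that
$$|q_A-c_Af_A|\le C\rho_A^me^{-cm}.$$
This constant satisfies Theorem 2(c).

*Proof.* Write $y=(x_j)_{j\in V\setminus A}$ and $f_A=\rho_A^m\phi(y)$. Since $z_A<1$ off $A$, the function $\phi$ decays exponentially. By (1), $Q_Af_A=f_A$. The Doob transform $\tilde Q$ of $Q_A$ by $f_A$ is the $A$-saturated chain with step probabilities
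$$\tilde\mu_{ij}=\mu_ip_{ij}z_A(j)/z_A(i).\tag{7}$$
Its $y$-component $Y$ is an irreducible Jackson chain on the stations $V\setminus A$. If $A=V$, it has a single state.

*A drift inequality.* Apply Lemma 2 with $S=A$ and $z=(\rho_A,1,\dots,1)$. Consider the point with $m=1$, $x_j=N$ on $A$, and $y=0$. Every exponential from $\mathcal D$ equals $\rho_A$ there. As $N\to\infty$, the value of $F$ there tends to $\max_{B\supset A}\rho_B=\rho_A$. So no element of $\mathcal D$ is negligible.

By Lemma 1, each element of $\mathcal D^+$ is a $z_B$ with $B\supset A$ and $\rho_B=\rho_A$. Thus $\mathcal D^+=\{z_A\}$. Let $\mathcal N$ consist of the vectors smaller than $\sqrt{z_A}$ on $V\setminus A$. Then $U=W/f_A$ depends only on $y$, and
$$U\asymp1/\phi,\qquad\tilde QU\le(1-c)U+C\sqrt U.$$
So (D) applies to $Y$ and the state $0$.

*The ladder chain.* The values of $m$ at successive visits of $Y$ to $0$ form a random walk with an integrable increment $\Delta$. This increment is not identically zero, since a customer can arrive and be routed into $A$. The process $1/f_A$ is a positive martingale under $\tilde Q$, so $\tilde{\mathbb E}\rho_A^{-\Delta}\le1$. Strict convexity gives $\tilde{\mathbb E}\Delta<0$. The walk therefore tends to $-\infty$, and its expected number of visits to any level is uniformly bounded.

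Let $\Pi(y,\cdot)$ be the law of $Y$ at the first time $m$ is one below its initial value. It is a stochastic kernel. Undoing the transform gives
$$q_A/f_A=\Pi^m(1/\phi).$$
Descending $k$ levels takes at least $k$ steps. Decomposing at the visits of $Y$ to $0$ and using (D), we get
$$\Pi^mU(y)\le Ce^{-cm}U(y)+C\sum_{k\ge1}e^{-ck}.\tag{8}$$

There is a state $y^\circ$ with $\Pi(y,y^\circ)>0$ for every $y$. To see this, first empty $V\setminus A$ without arrivals. Then send customers one at a time along a fixed route from $0$ into $A$. Each new lowest level is reached just after an arrival, always with the same value of $Y$.

For large $k$, the kernel $\Pi^k$ thus satisfies $\Pi^kU\le U/2+C$, and it has a minorization on every sublevel set of $U$. Under these two conditions, Harris' theorem [9] gives a unique invariant law $\pi$ and geometric convergence in the $U$-weighted norm. Using (8) for the intermediate powers,
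$$|\Pi^m(1/\phi)-\pi(1/\phi)|\le Ce^{-cm}U.$$
Set $c_A=\pi(1/\phi)$ and multiply by $f_A$.

*Proof of (c).* By (7), the twisted traffic equations have the solution $\mu_jz_A(j)\eta_j$. The twisted service rate at $j\in V\setminus A$ is still $\mu_j$. By Jackson's theorem, the stationary law of the positive recurrent chain $Y$ is
$$\pi'(y)\propto\prod_j\big(z_A(j)\eta_j\big)^{y_j}.$$

Split the kernel of $Y$ as $\tilde Q_-+\tilde Q_0+\tilde Q_+$, according to the change in $m$. Arrivals do not change $y$, so $\pi'$ is a left eigenvector of $\tilde Q_-$. Departures leave $y$ fixed or lower one coordinate, so the product-geometric law $\pi'$ is a left eigenvector of $\tilde Q_+$. By stationarity, it is also one of $\tilde Q_0$.

The stochastic kernel $\Pi$ is a sum of products of these three kernels. Hence $\pi'\Pi=\pi'$, and $\pi=\pi'$. Summing the geometric series in $\pi'(1/\phi)$ gives (c). ∎

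## 5. States at which one cut dominates

We assume (N) in Sections 5–7. Call a state $\mathbf x$ with $m\ge1$ **$(A,\kappa)$-regular** if
$$f_B\le e^{-\kappa m}f_A\ \text{ for all cuts }B\ne A,\qquad x_i\ge\kappa m\ \text{ for all }i\in\partial A.$$
The cut $A$ is then essential.

**Proposition 5.** For each $\kappa>0$, we have $|p/f_A-c_A|\le Ce^{-cm}$ at all $(A,\kappa)$-regular states.

*Proof.* **Step 1: reduction to a convergent sequence.** Since $f_A=F\ge\rho_V^m$, we have $x_j\le Cm$ for $j\in V\setminus A$. Fix a large integer $K$. Lower all coordinates in $S=\{j\in V:x_j\ge Km\}\subset A$ to $Km$, keeping $m$ fixed.

This leaves $f_A$ unchanged. Every other $f_B$ is either unchanged or at most $e^{-cKm}$, so the new state is regular. By Lemma 3, $p$ changes by at most $Ce^{-cKm}\le Ce^{-m}f_A$.

We may therefore assume $|x|\le dKm$. By compactness, it suffices to prove exponential decay along any sequence of regular states with $m\to\infty$ and $\mathbf x/m\to\xi$.

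**Step 2: the twisted fluid path.** Let $\tilde{\mathbf X}$ be the *unsaturated* Jackson chain with step probabilities (7). As long as the stations of $\partial A$ are nonempty, it is the Doob transform of the original chain by $f_A$.

Put $v_i=\sum_j\tilde\mu_{ij}(\mathbf e_j-\mathbf e_i)$, where the $\mathbf e_j$ are the unit vectors of $\mathbb R^{\bar V}$. The fluid path from $\xi$ is
$$\xi(t)=\xi+t\sum_{i\in\bar V}v_i-\sum_{i\in V}\iota_i(t)v_i.$$
Here $\iota(t)$ is the least nonnegative vector that makes the coordinates in $V$ nonnegative. Each $\iota_i(t)$ is the value of a linear program with parameter $t$, so the path has finitely many linear pieces.

The chain is the image, under the Skorokhod reflection map, of its initial state plus a linear drift, a martingale with bounded increments, and a bounded rounding term. For an open Jackson network this map is Lipschitz in the supremum norm [5, Chapter 7]. Azuma's inequality therefore gives, for fixed $t_1,\eta>0$,
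$$\mathbb P\Big(\max_{t\le t_1m}\|\tilde{\mathbf X}_t-m\xi(t/m)\|>\eta m\Big)\le Ce^{-cm}.\tag{9}$$

On a linear piece, let $I\subset V$ be the set of coordinates that vanish identically. There $\dot\xi=\sum_ia_iv_i$, with $a_i=1$ off $I$. On $I$, the $a_i$ solve the flow-balance equations, and they are positive by irreducibility.

Suppose that $z$ and $z_A$ are both harmonic on $I$, and put $\psi=z/z_A$. Using $\log u\le u-1$,
$$\frac d{dt}\log\psi^{\xi(t)}=\sum_{i,j}a_i\tilde\mu_{ij}\log\frac{\psi(j)}{\psi(i)}\le\sum_ia_i\mu_i\Big(\frac{w_i(z_A)}{z_A(i)}-\frac{w_i(z)}{z(i)}\Big)=H(z).\tag{10}$$
The inequality is strict unless $\psi$ is constant.

**Step 3: the cut $A$ dominates until overflow.** Let $t^*$ be the first time at which $\xi(t)$ violates one of the conditions
$$\xi_0>0,\qquad\xi_i>0\ \ (i\in\partial A),\qquad f_A>f_B\ \ (B\ne A).\tag{11}$$
Before $t^*$, the set $I$ is disjoint from $\partial A$, so $z_A$ is harmonic on $I$. Applying (10) with $z=1$ shows that $\log f_A$ has positive slope on each of the finitely many pieces. Since $f_A\le1$, it follows that $t^*<\infty$.

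From now on, $I$ refers to the last piece before $t^*$.

*Claim.* Suppose $z$ is harmonic on $I$, $H(z)\le0$, $z\le z_B$ for some cut $B$, and $z^{\xi(t^*)}=F(\xi(t^*))$. Then $z=z_A$.

Indeed, $\psi^{\xi(t)}$ is at most $1$ before $t^*$ and equals $1$ at $t^*$. It cannot be strictly decreasing on the last piece. By (10), $\psi$ is constant, and the constant must be $1$. This proves the claim.

Suppose that $\xi_0(t^*)>0$. Let $I^*=\{i\in V:\xi_i(t^*)=0\}\supset I$, and let $B$ be any cut attaining $F$ at $\xi(t^*)$. Let $z$ equal $z_B$ off $I^*$ and be harmonic on $I^*$. Then $z\in\mathcal E$, $z\le z_B$, and $z^{\xi(t^*)}=F(\xi(t^*))<1$. So $z$ is not negligible, and Lemma 1 gives $H(z)\le0$. By the claim, $z=z_A$.

Thus $z_A$ is harmonic on $I^*$, which means $I^*\cap\partial A=\emptyset$. Also $A\subset B$ and $\rho_A=\rho_B$, so $B=A$ by (N). Then all of (11) holds at $t^*$, a contradiction. Hence $\xi_0(t^*)=0$.

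Now let $S$ be any set with $\operatorname{supp}\xi(t^*)\subset S\subset V\setminus I$. The vector $z_S$ satisfies the hypotheses of the claim, because $z_S^{\xi(t^*)}=1$. So $z_S=z_A$, which implies $\partial A\subset S\subset A$. Taking the smallest and the largest such $S$, we conclude that

- $\xi_i(t^*)>0$ for all $i\in\partial A$;
- all coordinates in $V\setminus A$ vanish on the last piece.

**Step 4: conclusion.** Choose $t_1<t^*$ on the last piece, so close to $t^*$ that $\xi_i(t_1)>K_1\xi_0(t_1)$ for $i\in\partial A$. Here $K_1$ is a large constant. Then choose $\eta$ small.

At any state $\mathbf x'=(m',x')$ within $2\eta m$ of $m\xi(t_1)$, Lemmas 3 and 4 give $|p-c_Af_A|\le C\rho_A^{m'}e^{-cm'}$. At such a state we also have $f_A\ge\rho_A^{m'}e^{-C\eta m}$ and $m'\ge m\xi_0(t_1)/2$. Hence $|p/f_A-c_A|\le Ce^{-cm}$ there.

Let $\sigma$ be the earlier of $\lfloor t_1m\rfloor$ and the first time the deviation in (9) occurs. For small $\eta$ and large $m$, the conditions (11) hold for $\tilde{\mathbf X}$ up to and including time $\sigma$. Therefore
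$$(p/f_A)(\mathbf x)=\mathbb E\,(p/f_A)(\tilde{\mathbf X}_\sigma).$$
If there is no deviation, the integrand is $c_A+O(e^{-cm})$. Otherwise it is at most $C_\varepsilon e^{\varepsilon m}$ for every $\varepsilon>0$, by (6) and because $F=f_A$ at $\tilde{\mathbf X}_\sigma$. Now apply (9) with $\varepsilon$ small. ∎

## 6. The functions $\Phi_A$

Non-regular states are detected by two kinds of **defect vectors** in $\mathcal E$:

- $z_A^{(i)}$ for $i\in\partial A$, in the notation of the proof of Lemma 2;
- $\sqrt{z_Az_B}$ for distinct cuts $A$ and $B$.

The defect vector $z_*^{(b)}$ needs separate treatment. Write $(z_*^{(b)})^{\mathbf x}=\rho^ng(x)$. Then $g=\beta^{x_b}h_*\ge1$ for some $\beta<1$.

**Lemma 6.** There is $\delta\in(0,1/2)$ such that every defect vector $z\ne z_*^{(b)}$ satisfies
$$Q^tz^{\mathbf x}\le Ce^{-ct}z^{\mathbf x}+Ce^{-cm}F\qquad(0\le t\le\delta m).\tag{12}$$
Also, for all $t\ge0$,
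$$Q^tg\le Ce^{-ct}g+C.\tag{13}$$

*Proof.* We apply Lemma 2 with $S=\emptyset$.

Let $z\ne z_*^{(b)}$, so that $z(0)<\rho$. We claim that every element of $\mathcal D^+$ is negligible. If not, Lemma 1 gives an essential cut $E$ with $z_E\le z$ and $\rho_E=z(0)$.

- If $z=z_A^{(i)}$, then $E\subsetneq A$ and $\rho_E=\rho_A$. This contradicts (N).
- If $z=\sqrt{z_Az_B}$, then $E\subset A\cap B$. Since $E$ is essential and $A\ne B$, we get $\sqrt{\rho_A\rho_B}<\rho_E$, again a contradiction.

By compactness, we can choose $\mathcal N$ and $\varepsilon>0$ so that $QW\le(1-c)W+CF^{1+\varepsilon}$. The function $F$ changes by a bounded factor in one step, and $F^\varepsilon\le\rho^{\varepsilon m}$. Iterating gives
$$Q^tW\le(1-c)^tW+Ce^{Ct}\rho^{\varepsilon m}F.$$
This proves (12) for small $\delta$.

Now let $z=z_*^{(b)}$. Evaluating at $m=1$, $x=0$ shows that no element of $\mathcal D$ is negligible. No $z_E$ lies in $\mathcal D$, by (N) as above. So $\mathcal D^+$ consists of the constant $\rho$.

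Choose $\mathcal N$ inside $\{y\le\sqrt{\rho z}\}$. This is possible because any coordinate with $z(j)=\rho$ is constant on $\mathcal D$. Then $U=W/\rho^n\asymp g$ satisfies
$$QU\le(1-c)U+C\sqrt U\le(1-c/2)U+C'.$$
This gives (13). ∎

### Cuts other than $A_*$

By (1), $0\le Qf_A-f_A\le\sum_{i\in\partial A}(z_A^{(i)})^{\mathbf x}$. So there is $c_0>0$ such that, for $A\ne A_*$ and $t\le\delta m$,
$$0\le Q^{t+1}f_A-Q^tf_A\le Ce^{-ct}f_A+Ce^{-2c_0m}F.\tag{14}$$
We may assume $c_0<\log(\rho/\rho_A)$ for all $A\neq A_*$.

Let $M_A(x)$ be the largest integer $m\ge1$ with $f_A(m,x)\ge e^{-c_0m}F(m,x)$, or $0$ if there is none. It is finite by the choice of $c_0$. Define
$$\Phi_A(x)=\mathbb E_x\,h_A\big(X_{\lfloor\delta M_A(x)\rfloor}\big).$$

Use (14) with $m=M_A(x)$ and divide by $\rho_A^n$. This gives
$$0\le(Q^{t+1}h_A-Q^th_A)(x)\le Ce^{-ct}h_A(x)\qquad(t<\lfloor\delta M_A(x)\rfloor).$$
These increments vanish for $t<\min_{i\in\partial A}x_i$. Summing them proves Theorem 2(a).

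For every $m\ge1$ and $T\le\delta m$ we also have
$$|\rho_A^n\Phi_A-Q^Tf_A|\le Ce^{-cT}F.\tag{15}$$
If $m\le M_A(x)$, this follows by summing the same increments from $T$ onward. If $m>M_A(x)$, then $f_A<e^{-c_0m}F$. By (a) and (14), both terms on the left are then at most $Ce^{-c_0m}F$.

### The cut $A_*$

By (1), $Qh_*-h_*$ is a positive multiple of $h_*1_{\{x_b=0\}}$, and it is at most $g$. Put
$$\Gamma(x)=\mathbb E_x\sum_{t<\tau_0}(Qh_*-h_*)(X_t).$$
By (13) and the Markov property at time $\lfloor t/2\rfloor$,
$$\mathbb E_x[g(X_t);t<\tau_0]\le Ce^{-ct}g(x)+C\,\mathbb P_x(\tau_0>\lfloor t/2\rfloor).$$
Summing over $t$ and using (5) gives $\Gamma\le C(g+|x|)$.

Thus $\Phi_*=h_*-1+\Gamma$ is finite and satisfies the upper bounds in Theorem 2(b). It is nonnegative, vanishes at $0$, and satisfies $Q\Phi_*=\Phi_*$ elsewhere. The one-step argument in Section 3 gives $\Phi_*\ge ch_*$ for $x\ne0$.

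To show $\Phi_*\ge c|x|$, put $\ell(x)=\sum_ju_*(j)x_j$. Then $0\le\ell\le Ch_*$, and
$$Q\ell-\ell=\chi_*(b)\big(\nu_b-\mu_b+\mu_b1_{\{x_b=0\}}\big).$$
Sum this along the chain over the times $t<|x|$, all of which precede $\tau_0$, and take expectations. Since $\nu_b<\mu_b$, we get $|x|\le C(\ell+\Gamma)\le C\Phi_*$. This completes the proof of (b).

Finally, $0\le Q^T\Phi_*-\Phi_*\le CT$. Together with (13) and the bound on $\Gamma$, this gives
$$|\rho^n\Phi_*-Q^Tf_*|\le Ce^{-cT}F+Cn\rho^n\qquad(T\le m).\tag{16}$$

## 7. Proof of Theorem 2

Put $\Psi=\sum c_Af_A$ and $\hat\Psi=\sum c_A\rho_A^n\Phi_A$, with both sums over the essential cuts. Since $\hat\Psi\ge cF$ for $x\ne0$, it remains to prove
$$|p-\hat\Psi|\le Ce^{-cm}F.\tag{17}$$
We may assume that $n$ is large.

**Step 1: a bound at every state.** Let $G$ be the sum of $z^{\mathbf x}$ over all defect vectors, so that $G\le CF$. Fix $\kappa>0$.

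If a state is not $(A,\kappa)$-regular for any $A$, then $G\ge e^{-C\kappa m}F$ there, with $C$ independent of $\kappa$. Use (6) with $\varepsilon=\kappa$ at these states, and Proposition 5 at the others. For all $m\ge1$ we obtain
$$|p-\Psi|\le C_\kappa\big(e^{-c_\kappa m}F+e^{C_1\kappa m}G\big),\tag{18}$$
where $C_1$ does not depend on $\kappa$.

**Step 2: states where $F$ is much larger than $\rho^n$.** Let $T=\lfloor\delta m\rfloor$. During $T$ steps the free space stays in $[m/2,2m]$. Lemma 6 and (14) give
$$Q^TF\le\sum_AQ^Tf_A\le CmF,\qquad Q^TG\le C(e^{-c_2m}F+\rho^n),$$
with $c_2$ independent of $\kappa$.

On $\{m\ge1\}$, the function $p$ is harmonic except at the empty state. By (6),
$$0\le Q^Tp-p\le T\max_{|x'|=1}p_n(x')\le C_\kappa ne^{\kappa n}\rho^n.$$

Now use
$$|p-\hat\Psi|\le|p-Q^Tp|+Q^T|p-\Psi|+|Q^T\Psi-\hat\Psi|.$$
Bound the middle term by (18), and the last by (15) and (16). Given $\theta>0$, a sufficiently small $\kappa$ yields
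$$|p-\hat\Psi|\le Ce^{-cm}F+Ce^{\theta n/2}\rho^n.$$
So for each $\theta>0$, (17) holds outside $\mathcal R=\{F\le e^{\theta n}\rho^n\}$.

**Step 3: states in $\mathcal R$.** Take $\theta<\frac12\log(1/\rho)$. By (3), $m\ge2an$ on $\mathcal R$, for some $a>0$ independent of $\theta$. Put
$$T=\lfloor\delta an\rfloor,\qquad\Xi=c_*\rho^n\Phi_*+\sum_{A\ne A_*\text{ essential}}c_AQ^Tf_A.$$
By (14) and (15), there is $c_3>0$, independent of $\theta$, such that on $\{m\ge an\}$
$$|\Xi-\hat\Psi|+|Q\Xi-\Xi|\,1_{\{x\ne0\}}\le Ce^{-c_3n}F.\tag{19}$$
Since $\Phi_*(0)=0$, the value of $\Xi$ at the empty state is at most $Ce^{-cn}\rho^n$. Decrease $\theta$ so that $\theta\le c_3/2$.

Start from a state of $\mathcal R$ with $x\neq0$, and let $\sigma$ be the first time the chain leaves $\mathcal R$ or empties. At an exit state outside $\mathcal R$ we have $m\ge an$. There, Step 2, (19) and Theorem 1 give $|p-\Xi|\le Ce^{-cn}p$.

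We also have $p(\mathbf x)=\mathbb E\,p(\mathbf X_\sigma)$. By (19) and (5),
$$|\Xi(\mathbf x)-\mathbb E\,\Xi(\mathbf X_\sigma)|\le Cne^{-c_3n/2}\rho^n.$$
Combining these bounds gives $|p-\Xi|\le Ce^{-cn}(p+\rho^n)$ on $\mathcal R$. By (3), (6) and (19), this implies (17). Theorem 2 is proved. ∎

## 8. General interarrival and service times

Keep the routing, and work in continuous time. Station $k$ now has renewal external arrivals with generic interarrival time $\alpha_k$, and i.i.d. service times distributed as $\sigma_k$. All primitives are independent. The rates are $1/\mathbb E\alpha_k=\mu_0p_{0k}$ and $1/\mathbb E\sigma_k=\mu_k$, and $\rho<1$.

We assume the hypotheses of [16]:

- Every station has external arrivals, and each $\alpha_k$ is unbounded and spread out.
- Each $\alpha_k$ and $\sigma_k$ is positive almost surely and has a finite exponential moment.
- Their distribution functions have positive right derivatives at $0$.

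We also assume that their moment generating functions tend to infinity at the right ends of their domains. Then the equations
$$\mathbb Ee^{-a_k(t)\alpha_k}=e^{-t}=\mathbb Ee^{-s_k(t)\sigma_k}$$
define smooth, increasing, strictly convex functions $a_k,s_k$ on $\mathbb R$. They vanish at $0$, where their derivatives are the arrival and service rates.

For a cut $A$ and $t\ge0$, put
$$\theta_k=\log\big(1+(e^t-1)u_A(k)\big),\qquad\ell_k=\log\big(1-(1-e^{-t})\chi_A(k)\big),$$
$$g_A(t)=\sum_{k\in V}\big(a_k(\theta_k)+s_k(\ell_k)\big).$$
The function $g_A$ is convex, with $g_A(0)=0$ and $g_A'(0)=\sum_k(\nu_k-\mu_k)\chi_A(k)<0$. Since $\alpha_k$ can be arbitrarily small, $a_k(t)/t\to\infty$. On the other hand, $s_k(\ell_k)\ge-\mu_kt$. So $g_A$ has a unique positive root $t_A$. For exponential times, $t_A=\log(1/\rho_A)$.

**Theorem 3.** The stationary queue-length vector $Z$ satisfies
$$\lim_{n\to\infty}\frac1n\log\mathbb P(|Z|\ge n)=-\min_{A\text{ a cut}}t_A.$$

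*Proof.* We use Puhalskii's theorem [16, Theorem 2.1], which states that $Z/n$ satisfies a large deviation principle. Its rate at $x$ is the infimum of $\int L_{J(q)}(\dot q)\,dt$ over absolutely continuous paths $q$ in $\mathbb R_+^d$ from $0$ to $x$. Here $J(q)$ is the set of zero coordinates, and $L_J(y)$ is the infimum of
$$\sum_ka_k^*(v_k)+\sum_{k:\ k\notin J\text{ or }\gamma_k>\mu_k}s_k^*(\gamma_k)+\sum_k\gamma_k\sum_{l\in\bar V}r_{kl}\log\frac{r_{kl}}{p_{kl}}.\tag{20}$$
The stars denote Legendre transforms. The infimum is over $v,\gamma\in\mathbb R_+^d$ and probability vectors $r_k$ on $\bar V$ such that $y_l=v_l+\sum_k\gamma_kr_{kl}-\gamma_l$ for all $l\in V$.

Note that $\ell_k=\log\sum_lp_{kl}e^{\theta_l-\theta_k}$, where $\theta_0=0$. Put $t_{\min}=\min_At_A$.

*Every path to $x$ costs at least $t_{\min}|x|$.* Let $J\ne V$, and take $A=\overline{V\setminus J}$ and $t=t_{\min}$. Then $\theta_k=t_{\min}$ off $J$, and $\ell_k=0$ on $J$. Use Fenchel's inequality at $\theta_k$ in the first sum of (20), and at $\ell_k$ in the second. In the third, use
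$$\sum_lr_{kl}\log\frac{r_{kl}}{p_{kl}}\ge\sum_lr_{kl}\theta_l-\theta_k-\ell_k.$$
This gives $L_J(y)\ge\theta\cdot y-g_A(t_{\min})\ge\theta\cdot y$.

At almost every time, $\dot q$ vanishes on $J(q)$. Hence $L_{J(q)}(\dot q)\ge t_{\min}\frac d{dt}|q|$ almost everywhere, the case $J(q)=V$ being trivial. Integrating proves the claim.

*The bound is attained.* Fix a cut $A$ and take $t=t_A$. Put
$$v_k=a_k'(\theta_k),\qquad r_{kl}=p_{kl}e^{\theta_l-\theta_k-\ell_k},\qquad\tilde\mu_k=s_k'(\ell_k)\le\mu_k.$$
Let $\gamma$ be a fixed point of the monotone equations
$$\gamma_l=\min\Big(\tilde\mu_l,\ v_l+\sum_k\gamma_kr_{kl}\Big).$$
The resulting velocity $y$ is nonnegative. Let $J$ be its zero set, so that $\gamma_k=\tilde\mu_k$ off $J$. The value of (20) is then
$$\theta\cdot y-\sum_ka_k(\theta_k)-\sum_{k\notin J}s_k(\ell_k)-\sum_{k\in J}\gamma_k\ell_k.$$

Since $\ell_k\le0$, convexity gives $\gamma_k\ell_k\ge\tilde\mu_k\ell_k\ge s_k(\ell_k)$. So this value is at most $\theta\cdot y-g_A(t_A)\le t_A|y|$. It is also positive, because $a_k^*(v_k)>0$ for $k\in A$. Hence $y\ne0$.

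The straight path with velocity $y$ thus costs at most $t_A$ per unit of population. Applying the large deviation principle to $\{|x|\ge1\}$ and $\{|x|>1\}$ completes the proof. ∎
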